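\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Wilks' Theorem for the Rank of a Heteroskedastic Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classical way to decide whether a data matrix needs another component is to fit ranks $r$ and $r+1$ and compare the two chi-square values. Under heteroskedastic noise these fits are nonconvex weighted low-rank approximations, which the singular value decomposition does not solve. We determine the null distribution of their difference in high dimensions. It is the Tracy--Widom law, with exactly the centering and scale of a white Wishart matrix: the signal, the variance profile and the noise distribution all drop out. For Gaussian noise this is a Wilks theorem for the likelihood ratio test of the rank. The reason is that the fit performs biwhitening by itself. Up to an error smaller than its fluctuations, the gain from a superfluous component is the squared norm of the score matrix after Sinkhorn scaling of the Fisher information. The theorem tolerates estimated weights. It yields a rank test of exact asymptotic level for Poisson, negative binomial, binomial and Bernoulli matrices with bounded means, and more generally for any smooth relation between the mean and the variance.
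\end{abstract}

\section{Introduction}
Most uses of principal component analysis begin with a decision on how many components are real. We study this decision in the model
\begin{equation}
Y=X+\mathcal E\in\R^{m\times n},
\end{equation}
where $X$ is deterministic of rank $r$, and the entries of $\mathcal E$ are independent and centered, with variances $V_{ij}$. Given positive weights $w_{ij}$, define
\begin{equation}\label{eq:T}
Q_k=\min_{\operatorname{rank}L\le k}\ \sum_{i,j}w_{ij}(Y_{ij}-L_{ij})^2,\qquad T_k=Q_k-Q_{k+1}.
\end{equation}
For $w_{ij}=1/V_{ij}$, $Q_k$ is the minimum chi-square statistic~\cite{CD}. If the noise is also Gaussian, then $T_k$ is twice the log-likelihood ratio of rank $k+1$ against rank $k$. To use $T_k$ as a test, one needs the law of $T_r$. Wilks' theorem does not supply it, because the extra component is not identified under the null~\cite{CMZ}.

Throughout, $N=m+n$, and $m,n\to\infty$ with $m/n$ converging to a limit in $(0,\infty)$. We write $\sigma_k(\cdot)$ for the $k$'th largest singular value, $\|\cdot\|$ for the Euclidean or operator norm, and $D(f)$ for the diagonal matrix with diagonal $f$.

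\subsection{Homoskedastic noise}
If $V_{ij}=w_{ij}=1$, then $T_r=\sigma_{r+1}(Y)^2$. For standard Gaussian noise, Johnstone~\cite{J} proved that $(\|\mathcal E\|^2-a_{m,n})/b_{m,n}$ converges to the Tracy--Widom distribution $F_1$, where
\begin{equation}
a_{m,n}=(\sqrt m+\sqrt n)^2,\qquad b_{m,n}=(\sqrt m+\sqrt n)\,(m^{-1/2}+n^{-1/2})^{1/3}\asymp N^{1/3}.
\end{equation}
A variance profile of rank one reduces to the homoskedastic case by rescaling rows and columns. This is the situation when one tests independence in a contingency table, which Haberman~\cite{Hab} treated in fixed dimensions.

\subsection{Heteroskedastic noise and count data}
For count data the variance is a function of the mean, so the profile typically has rank above one as soon as $r\ge2$. Then~\eqref{eq:T} is a weighted low-rank approximation problem~\cite{GZ}, which is NP-hard in the worst case~\cite{GG}. Likelihood-based work in high dimensions gives consistent information criteria~\cite{CL}, but we know of no null distribution in the literature.

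Spectral methods avoid this optimization. Landa, Zhang and Kluger~\cite{LZK} introduced \emph{biwhitening}, which scales rows and columns so that each has average noise variance one. They proved that the top noise eigenvalue then converges to the Marchenko--Pastur edge, and that the scaling can be estimated for Poisson means that grow slightly faster than $\log n$. Later work estimates the scaling without a mean--variance relation~\cite{LK,BRINE}. These results locate the edge to first order and do not give p-values. Ding and Yang~\cite{DY} proved a Tracy--Widom law for the unweighted singular values. Its centering and scale depend on the profile, so their tests use ratios of eigenvalue gaps.

\subsection{Our approach and contributions}
Our main result, Theorem~\ref{thm:main}, states that
\[
(T_r-a_{m,n})/b_{m,n}\ \Longrightarrow\ F_1
\]
for a broad class of variance profiles, any fixed rank $r$ with strong factors, and non-Gaussian noise. No scaling is applied to the data, and there are no constants to estimate. The minima in~\eqref{eq:T} are global and have no constraint other than the rank. Theorem~\ref{thm:count} deduces that Algorithm~\ref{alg} returns an asymptotically uniform p-value for count data. This covers bounded Poisson means, and also Bernoulli data, for which the entrywise variance estimator of~\cite{LZK} does not exist.

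\begin{algorithm}
\caption{Chi-square difference test for the rank of a count matrix}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Matrix $Y$, variance function $V(\cdot)$, candidate rank $k\ge1$.
\State Draw a set $I_0$ of $h=\lceil N^{5/6}\rceil$ rows and a set $J_0$ of $h$ columns uniformly at random. Let $I$ and $J$ be their complements.
\State Set $\hat X=Y_{IJ_0}[Y_{I_0J_0}]_k^{+}Y_{I_0J}$, where $[\cdot]_k^+$ is the pseudoinverse of the best rank-$k$ approximation, and set $w_{ij}=1/V(\hat X_{ij})$.
\State Compute $T_k$ from~\eqref{eq:T} on the block $Y_{IJ}$.
\State Return the p-value $1-F_1\big((T_k-a_{m-h,n-h})/b_{m-h,n-h}\big)$.
\end{algorithmic}
\end{algorithm}

Section~\ref{sec:main} states the results and explains the mechanism, and Section~\ref{sec:disc} discusses their limits. The proofs are in the appendices.

\section{Method derivation and main results}\label{sec:main}
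\subsection{The null distribution}
Every positive matrix $M$ has a unique diagonal scaling $M^\star=D(p)MD(q)$ whose row and column averages all equal one~\cite{Sink}. Operations such as $1/V$ and $w^2V$ are entrywise, and constants do not depend on $n$.

\begin{cond}\label{cond}
There are constants $c,C,C_l>0$ and a fixed integer $d$ for which the following hold.
\begin{enumerate}
\item (Noise) $\E|\mathcal E_{ij}|^l\le C_l$ for all $l$.
\item (Signal) The rank $r\ge0$ is fixed. If $r\geq1$, then $\sigma_r(X)\ge N^{5/6+c}$ and the singular vectors of $X$ have entries at most $C/\sqrt N$ in absolute value.
\item (Profile and weights) There are points $x_i,y_j\in[-1,1]^d$, and functions $f\ge c$ and $g$ on $[-2,2]^{2d}$ with $C^l$ norms at most $C_l$ for all $l$, such that
\[
V_{ij}=f(x_i,y_j),\qquad w_{ij}V_{ij}=1+\varepsilon_ng(x_i,y_j),\qquad 0\le\varepsilon_n\le N^{-1/3-c},
\]
and $(mn)^{-1}\sum_{i,j}(1/V)^\star_{ij}(w_{ij}V_{ij}-1)=o(N^{-2/3})$. The points and the functions may depend on $n$.
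\end{enumerate}
\end{cond}
Exact weights correspond to $\varepsilon_n=0$. Nothing is assumed about the distribution of the points. Block profiles are allowed, and so is any smooth positive function of a bounded matrix of bounded rank.

The weighted noise $w\mathcal E$ has variances $w^2V$. For exact weights and Gaussian noise, these are the score matrix and the Fisher information. We biwhiten it:
\begin{equation}\label{eq:Z}
W=(w^2V)^\star=D(p)(w^2V)D(q),\qquad Z_{ij}=\sqrt{p_iq_j}\,w_{ij}\mathcal E_{ij},\qquad \operatorname{Var}[Z_{ij}]=W_{ij}.
\end{equation}

\begin{thm}[Wilks' theorem for the rank]\label{thm:main}
Under Condition~\ref{cond},
\[
T_r=\|Z\|^2+o_P(N^{1/3}),\qquad\text{and}\qquad \frac{T_r-a_{m,n}}{b_{m,n}}\Longrightarrow F_1 .
\]
\end{thm}
The proof is in Appendices~\ref{app:res}--\ref{app:main}. Note that the relevant scaling is that of $1/V$, whereas~\cite{LZK} scales $V$. The two biwhitened noise matrices coincide when $V$ has rank one.

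\subsection{Why the variance profile disappears}
This subsection is an informal outline. Take $r=0$ and exact weights. A diagonal change of variables gives $T_0=\max_{u,v}(u^TZv)^2/\rho^2$, where $\rho^2=\sum W_{ij}u_i^2v_j^2$. For fixed positive vectors $\alpha$ and $\beta$, Lehner's formula~\cite{Leh} for the edge of the spectrum suggests that, up to small errors,
\begin{equation}\label{eq:lehner}
2u^TZv\le\sum_i\frac{u_i^2}{\alpha_i}+\sum_j\frac{v_j^2}{\beta_j}+\sum_{i,j}W_{ij}(\alpha_iv_j^2+\beta_ju_i^2).
\end{equation}
We choose these multipliers by one Sinkhorn step from the candidate itself:
\[
\alpha_i=\frac{\rho}{\sqrt m\,\sum_jW_{ij}v_j^2},\qquad \beta_j=\frac{\rho}{\sqrt n\,\sum_iW_{ij}u_i^2}.
\]
The right side of~\eqref{eq:lehner} becomes $2(\sqrt m+\sqrt n)\rho$, whatever $W$ is. Near equality forces $(u^2,v^2)$ to solve the scaling equations in an averaged sense. Thus the best spurious component finds the biwhitening on its own.

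Three further steps turn this into a limit law. We extend~\eqref{eq:lehner} to allow for refitting the $r$ true components. We make it uniform over the multipliers, which locates $T_r$ up to $N^{1/3+\epsilon}$. Finally, we remove the factor $N^\epsilon$ by applying that bound to an amplified copy of the maximizer.

The last step needs a weak form of eigenstate thermalization at the edge. Stronger forms are known for related ensembles~\cite{CEH,ADXY,ER}, and we prove the form that we use. A reduction to the homogeneous case under a balancing condition also appears, at leading order, in multi-species spin glasses~\cite{BS}.

\subsection{Estimating the weights}
Suppose that all $X_{ij}$ lie in a fixed compact interval, on which the variance is a known smooth positive function of the mean. Extend this function to $V:\R\to[c,C]$ with bounded derivatives of all orders.

\begin{thm}[Rank test for count data]\label{thm:count}
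Suppose that the $Y_{ij}$ are independent, with means $X_{ij}$, variances $V(X_{ij})$ and uniformly bounded moments of every order. Suppose that $X$ has fixed rank $r\ge1$ and $\sigma_r(X)\ge cN$. Then the p-value of Algorithm~\ref{alg} converges in law to the uniform distribution on $[0,1]$ for $k=r$, and in probability to $0$ for $k<r$. Hence, if $\hat r$ is the first $k$ that is not rejected at level $\alpha\in(0,1)$, then $\Pr\{\hat r=r\}\to1-\alpha$ and $\Pr\{\hat r<r\}\to0$.
\end{thm}

The component to be detected need not be strong. It only has to exceed a constant multiple of the noise level $\sqrt N$.

\begin{prop}[Power]\label{prop:power}
Suppose that the weights lie in $[c,C]$, the noise satisfies Condition~\ref{cond}(1), and $k$ and $\operatorname{rank}X$ are bounded. Then there are constants $c',C'>0$ such that $T_k\ge c'(\sigma_{k+1}(X)-C'\sqrt N)_+^2$ with probability tending to one.
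\end{prop}
Both statements are proved in Appendix~\ref{app:count}.

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} shows that the edge $(\sqrt m+\sqrt n)^2$ restored by biwhitening is also the amount by which a superfluous component lowers the chi-square, and it identifies the fluctuations around that value.

The result has limits. For counts, $T_k$ is a statistic of Pearson type. The Poisson or logistic deviance contains cubic terms that we do not control. We assume comparable variances and strong true factors. We also do not analyze algorithms for~\eqref{eq:T}, although replacing the rank-$(k+1)$ minimizer by any feasible fit can only make the test more conservative.

\begin{appendices}
\section{Resolvent estimates}\label{app:res}
\subsection{Notation and tools}
Let $\theta_1=\sqrt m/(\sqrt m+\sqrt n)$, $\theta_2=1-\theta_1$, $H=Z/(\sqrt m+\sqrt n)$, and
$\cH=(h_{ij})=\left(\begin{smallmatrix}0&H\\H^T&0\end{smallmatrix}\right)$.
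The first $m$ and the last $n$ indices are the two \emph{sides}. The variance matrix $S=(s_{ij})$ of $\cH$ vanishes within sides and has entries $\asymp1/N$ across them. Its row sums are $\theta_2^2$ on the first side and $\theta_1^2$ on the second. For a positive vector $\mu$, put $\Lambda(\mu)=1/\mu+S\mu$. The vector $\mu_0$ that equals $1/\theta_1$ and $1/\theta_2$ on the two sides has $\Lambda(\mu_0)=1$.

A vector is \emph{balanced} if it sums to zero on each side. If $\nu,\nu'$ are constant on each side and $c\le\nu,\nu'\le\mu_0$, then
\begin{equation}\label{eq:inv}
f\mapsto f/\nu-S(\nu'f)\quad\text{has an $\ell^\infty$-bounded inverse on balanced vectors.}
\end{equation}
Indeed, on each side $(\nu S\nu')^2$ is a multiple, at most $1$, of a stochastic matrix with entries $\gtrsim1/N$. It therefore contracts oscillations.

We write $\lesssim$ for inequality up to a constant. ``With overwhelming probability'' (w.o.p.) means with probability $1-O(N^{-l})$ for every $l$. We write $a\prec b$ if $|a|\le N^\epsilon b$ w.o.p.\ for every $\epsilon>0$. For a matrix, $M\prec b$ means $x^TMx'\prec b$ uniformly over deterministic unit vectors $x,x'$. We use the standard bound $\|\cH\|\lesssim1$ w.o.p., and the following result.

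\medskip\noindent\textbf{Theorem 1.5 of~\cite{HKR}.} \emph{Let $\cH$ be symmetric with independent centered upper-triangular entries and $\E|\sqrt Nh_{ij}|^l\le C_l$. Let $\mathsf A$ be deterministic and symmetric, $G=(\mathsf A-\cH-z)^{-1}$, and $\mathcal P(M)=I+zM+\E[\cH M\cH]M-\mathsf AM$. Let $M$ be the unique solution of $\mathcal P(M)=0$ with $\Im M\succeq0$. Fix $t>0$, and let $|\operatorname{Re}z|\le1/t$ and $N^{-1+t}\le y=\Im z\le1/t$. Suppose that $\|M\|\lesssim1$ and $G-M\prec\phi$ with $\phi\in[N^{-1},N^{t/10}]$. Then $\mathcal P(G)\prec\Psi$, and $N^{-1}\Tr B\mathcal P(G)\prec\Psi^2$ for bounded deterministic $B$, where $\Psi^2=(1+\phi)^6(\|\Im M\|+\phi+y)/(Ny)$.}

\subsection{The resolvent outside the spectrum}
\begin{lem}\label{lem:local}
Fix $K,\delta'>0$. Let $\mu\in[1/K,K]^N$ be deterministic and $N^{-2/3+\delta'}\le\eta\le K$.
\begin{enumerate}
\item The equation $\Lambda(\nu)=\Lambda(\mu)+\eta$ has a unique solution with $0<\nu\le\mu$. It satisfies $\nu\asymp1$, $\|(I-\nu^2S)^{-1}\|_{\infty\to\infty}\lesssim\eta^{-1/2}$ and $|\partial_\eta\nu|\lesssim\eta^{-1/2}$.
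\item W.o.p.\ $L_\mu(\eta):=D(\Lambda(\mu))+\eta I-\cH\succeq(\eta/2) I$. Its inverse $G$ satisfies $G-D(\nu)\prec N^{-1/3}$, and $\Tr D(f)(G-D(\nu))\prec N^{1/3}\eta^{-1/2}$ for bounded deterministic $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The iteration $\nu\mapsto1/(\Lambda(\mu)+\eta-S\nu)$, started at $\mu$, decreases to the largest solution below $\mu$. Every positive solution is at least $1/(\Lambda(\mu)+\eta)$. The difference $\Delta=\mu-\nu$ satisfies $\Delta=\mu\nu(S\Delta+\eta)$, so its entries are positive and mutually comparable. Moreover,
\[
\Delta-\nu^2S\Delta=\nu^2\eta+\Delta^2/\mu\ge c\sqrt\eta\,\Delta .
\]
This bounds the inverse. Uniqueness follows because any smaller solution $\nu'$ has $\nu-\nu'\le\nu^2S(\nu-\nu')$. Finally, $\partial_\eta\nu=-(I-\nu^2S)^{-1}\nu^2$.

(2) Fix a large $C_0$ and $\epsilon\ll\delta'$. Consider $G=(L_\mu(\eta)-\mathrm iy)^{-1}$ on the region
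\[
\mathcal D=\{(\eta,y):\ \tfrac12N^{-2/3+\delta'}\le\eta\le C_0,\ \ N^{-2/3}\le y\le\eta N^{-\epsilon}\}.
\]
By part (1) and the contraction principle, $1/\mathsf m=\Lambda(\mu)+\eta-\mathrm iy-S\mathsf m$ has a solution $\mathsf m=\nu+O(y/\sqrt\eta)$. Since $(I-|\mathsf m|^2S)\Im\mathsf m=y|\mathsf m|^2$ and $|\mathsf m|^2S$ has spectral radius below one, $\Im\mathsf m>0$. Thus $M=D(\mathsf m)$ in the quoted theorem, with $\mathsf A=D(\Lambda(\mu))$ and $z=-\eta+\mathrm iy$.

Suppose that $G-D(\nu)\prec\phi$ with $y/\sqrt\eta\le\phi\le N^{C\epsilon}\sqrt\eta$, and put $e_i=G_{ii}-\nu_i$. The quoted theorem gives
\begin{equation}\label{eq:sce}
G-D(\nu)=D(\nu)\big(\mathrm iy+D(Se)\big)G+\mathrm{Err},
\end{equation}
where $\mathrm{Err}\prec\Psi$, its weighted normalized traces are $\prec\Psi^2$, and $\Psi^2\asymp(1+\phi)^6\phi/(Ny)$. Here $\mathrm{Err}$ includes the term $(s_{ij}G_{ji})_{i,j}\,G$. That term obeys both bounds, because $\sum_ix_is_{ij}G_{ji}\prec\phi/N$ and $\|Gx\|^2=\Im(x^TGx)/y\prec\phi/y$.

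Let $\vartheta=\|Se\|_\infty$. If $\vartheta\le c\sqrt\eta$, the diagonal of~\eqref{eq:sce} gives $\|e\|_\infty\le C\vartheta+O_\prec(y+\Psi)$. Applying $S$ to the diagonal and using part (1), we obtain
\[
\vartheta\le\eta^{-1/2}\big(C\vartheta^2+O_\prec(y+\Psi^2)\big).
\]
We have $y+\Psi^2\lesssim N^{-\epsilon}\eta$. At $\eta=C_0$ both $\nu$ and $\|G\|$ are small, so~\eqref{eq:sce} gives $\vartheta=o(1)$ there. Continuity in $\eta$ yields $\vartheta\prec(y+\Psi^2)/\sqrt\eta$. Writing $D(Se)=\sum_je_jD(s_{\cdot j})$ in~\eqref{eq:sce}, we get $G-D(\nu)\prec(\vartheta+y+\Psi)(1+\phi)$. Finitely many iterations of this improvement give
\begin{equation}\label{eq:phi}
G-D(\nu)\prec y/\sqrt\eta+1/(Ny).
\end{equation}

It remains to supply the initial bound $\phi=N^{C\epsilon}\sqrt\eta$. We use induction over the regions $\mathcal D\cap\{y\ge N^{-l\epsilon}\}$. For $l=1$ the bound follows from $\|G\|\le1/y$. For a point of the next region, the point with $y'=\min(N^\epsilon y,C_0N^{-\epsilon})$ and $\eta'=\max(\eta,N^\epsilon y')$ lies in the previous one, at distance $O(N^{2\epsilon}y)$. By the spectral theorem, the two resolvents differ in absolute value by at most $N^{C\epsilon}\Im G(\eta',y')$. So~\eqref{eq:phi} at $(\eta',y')$ gives the initial bound.

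Now take $y=N^{-2/3}$. Then $G-D(\nu)\prec N^{-1/3}$, and~\eqref{eq:sce} gives $\sum_if_ie_i\prec N^{1/3}\eta^{-1/2}$. In particular $\Im\Tr G=o(1/y)$, which excludes an eigenvalue of $L_\mu(0)$ within $y$ of $-\eta$. This holds on a fine grid of $\eta$, so positivity follows. Finally, $|G(\eta,0)-G(\eta,y)|\preceq C\Im G(\eta,y)$ transfers both estimates to $y=0$.
\end{proof}

Fix a small $\delta_0>0$, and put $\eta_0=N^{-2/3+\delta_0}$ and $L=(1+\eta_0)I-\cH$. For $\eta\ge\eta_0$ let $G_\eta=((1+\eta)I-\cH)^{-1}$, and let $\Pi_\eta$ project onto the eigenvalues of $\cH$ that are at least $1-\eta$. Since $\eta G_\eta^2\preceq3(G_\eta-G_{2\eta})$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:G2}
G_\eta^2\prec\eta^{-1/2},\qquad\operatorname{rank}\Pi_\eta\prec N\eta^{3/2}.
\end{equation}

\begin{lem}\label{lem:apriori}
Let $F=D(f)$, where $f$ is bounded, deterministic and balanced, or equals $+1$ on one side and $-1$ on the other. Then w.o.p.\ $\pm F\preceq C(tI+L/t)$ for all $t>0$.
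\end{lem}
\begin{proof}
For balanced $f$, use~\eqref{eq:inv} to find a bounded $g$ with $\Lambda(\mu_0\pm tg)=1\mp tf+O(t^2)$. Lemma~\ref{lem:local} gives $\pm tF\preceq L+Ct^2I$ for all dyadic $t\in[\sqrt{\eta_0},c]$. Other values of $t$ follow from $L\succeq(\eta_0/2)I$ and $\|F\|\lesssim1$. For the sign vector and $z=(u,v)$, use $z^TLz\ge(\|u\|-\|v\|)^2$.
\end{proof}
In particular, $\|\Pi_\kappa F\Pi_\kappa\|\lesssim\sqrt\kappa$ for $\kappa\ge\eta_0$. Let $\kappa_a$ be the eigenvalues of $G_\eta^{-1}$, and $F_{ab}$ the entries of $F$ in the eigenbasis. By~\eqref{eq:G2}, a dyadic block with $\kappa_a\asymp\kappa\le\kappa'\asymp\kappa_b$ has $\sum F_{ab}^2\prec N\kappa^{3/2}\kappa'$. Summing over blocks,
\begin{equation}\label{eq:dyadic}
\sum_{a,b}\frac{F_{ab}^2}{\kappa_a\kappa_b}\prec N,\qquad \sum_{a,b}\frac{F_{ab}^2}{\kappa_a\kappa_b^2}\prec\frac N{\sqrt\eta},\qquad \sum_a\frac{|F_{aa}|}{\kappa_a^2}\prec N.
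\end{equation}
For balanced $f$ and $\eta\le\kappa=N^{-4/9}$, compare $G_\eta$ with $G_\kappa$. Lemma~\ref{lem:local} and the last bound in~\eqref{eq:dyadic} give
\begin{equation}\label{eq:59}
\Tr FG_\eta\prec N^{1/3}\kappa^{-1/2}+\kappa N\asymp N^{5/9}.
\end{equation}

\subsection{Two cumulant expansions}
We use the cumulant expansion, with the remainder bound of~\cite[Section 2]{HKR}. With $\partial_{ij}=\partial/\partial h_{ij}$, and up to a negligible error,
\[
\E h_{ij}\Theta=\sum_{l=1}^{l_0}\frac{\operatorname{cum}_{l+1}(h_{ij})}{l!}\,\E\partial_{ij}^l\Theta+O(N^{-l_0/2-1})\,\E\sup|\partial_{ij}^{l_0+1}\Theta|.
\]
The supremum is over $|h_{ij}|\le N^{-1/2+\epsilon}$. Inside expectations, $G$ stands for a smooth nonnegative function of $L_\mu(\eta)$ that equals the inverse when $L_\mu(\eta)\succeq(\eta/4)I$. Changing one entry within this range changes $G$ by a factor $1+O(N^{-1/3})$ as a quadratic form. It also replaces the columns $i,j$ of $G$ by bounded combinations of themselves. Hence the bounds below hold uniformly in the supremum.

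\begin{lem}\label{lem:eth}
Let $\delta=1/30$, $\eta=N^{-2/3+\delta}$ and $\delta_0<\delta$. For $F=D(f)$ with $f$ bounded, deterministic and balanced, $\E\|\Pi_\eta F\Pi_\eta\|_F^2\prec N^{-2/3-\delta/2}$.
\end{lem}
\begin{proof}
For $a,b\in\{1,2\}$ write $G_a$ for $G_{a\eta}$ and $\nu_a$ for the corresponding vector $\nu$. Put $e_a=\operatorname{diag}G_a-\nu_a$ and $K=G_aFG_b$. Let $\square$ denote the mixed difference in $(a,b)$, and let $\mathcal X=\|G_1FG_1\|_F^2$. Then
\[
\square\Tr KF=\Tr\big[(G_1-G_2)F\big]^2\ge\eta^2\mathcal X/9,\qquad \|\Pi_\eta F\Pi_\eta\|_F^2\le16\eta^4\mathcal X .
\]
By~\eqref{eq:inv}, there is a bounded balanced $f'=f'_{ab}$ with $f'/\nu_a-S(\nu_bf')=f$. It depends smoothly on $(\nu_a,\nu_b)$, so its first differences are $O(\sqrt\eta)$ and $\square f'=O(\eta)$.

Start from $(1+a\eta)K_{ii}=f_i(G_b)_{ii}+\sum_jh_{ij}K_{ji}$, multiply by $f_i'$ and sum over $i$. Use
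\[
\partial_{ij}K_{ji}=(G_a)_{jj}K_{ii}+K_{jj}(G_b)_{ii}+(G_a+G_b)_{ji}K_{ji}.
\]
The terms containing $\nu_a$ and $\nu_b$ combine through the equation for $f'$, leaving
\begin{align*}
\E\Tr KF={}&\E\sum_if_if'_i(G_b)_{ii}+\E\sum_je_{a,j}\Tr KD(f's_{\cdot j})+\E\sum_ie_{b,i}f'_i\Tr KD(s_{i\cdot})\\
&+\E\sum_{i,j}f'_is_{ij}(G_a+G_b)_{ji}K_{ji}+(\text{higher cumulants}).
\end{align*}
We bound $\square$ of each term. For the first term it is $\prec N\eta$, since $(G_1-G_2)_{ii}\prec\sqrt\eta$.

In the second and third terms, split the vector inside $D(\cdot)$ into a balanced part and a multiple of the indicator of one side. For the balanced parts, take the difference in $b$ in the second term, and in $a$ in the third. By~\eqref{eq:dyadic}, Cauchy--Schwarz and $e\prec N^{-1/3}$, they contribute $\prec N^{2/3}\sqrt\eta$. The multiples of the indicators are $N^{-1}$ times bounded balanced vectors in the summation index, proportional to $Sf'$ and to $f'$ respectively. The trace of $K$ over one side is $\prec N$, by~\eqref{eq:dyadic} for $f$ and for the sign vector. By~\eqref{eq:59}, these parts contribute $\prec N^{5/9}$.

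The fourth term is at most $CN^{-1}\E\|G_1\|_F\sqrt{\mathcal X}\prec(N\sqrt\eta)^{-1/2}\sqrt{\E\mathcal X}$.

For the higher cumulants, Lemma~\ref{lem:apriori} with $t=\eta^{1/4}$ and~\eqref{eq:G2} give $K_{ij}\prec\eta^{-1/4}$ for all $i,j$. Each term of $\partial_{ij}^2K_{ji}$ is a product of one entry of $K$ and two resolvent entries, and at least one of the three is off-diagonal. So the third cumulants contribute $\prec N^{1/6}\eta^{-1/4}+N^{-1/2}\sqrt{\E\mathcal X}$. The remainder is $\prec\eta^{-1/4}$.

Altogether, $x=\eta^4\E\mathcal X$ satisfies $x\prec\eta^2N^{5/9}+(N\sqrt\eta)^{-1/2}\sqrt x$. Hence $x\prec(N\sqrt\eta)^{-1}=N^{-2/3-\delta/2}$.
\end{proof}

Let $U\in\R^{N\times r}$ be deterministic with $\|U\|_F\lesssim1$ and rows $U_j$. For $\gamma_i\in\R^r$ define
\begin{equation}\label{eq:field}
\Phi_{ij}=-\gamma_i\cdot U_j,\qquad \xi_i=\sum_jh_{ij}\Phi_{ij},\qquad \varphi^\nu_j=\sum_i\nu_is_{ij}\Phi_{ij}.
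\end{equation}

\begin{lem}\label{lem:field}
In the setting of Lemma~\ref{lem:local}, let $\gamma$ and $\zeta\in\R^N$ be deterministic with $\max_i|\gamma_i|+\|\zeta\|\lesssim1$, and put
\[
\mathcal F=\sum_{i,j}\nu_is_{ij}\Phi_{ij}^2+\sum_j\nu_j(\zeta_j+\varphi_j^\nu)^2 .
\]
Then $(\xi+\zeta)^TG(\xi+\zeta)$ has mean $\mathcal F+O(N^{-1/7})$, and it is at most $\mathcal F+N^{-c}$ with probability $1-O(N^{-c})$. Also, $\E\|\Pi_\eta(\xi+\zeta)\|^2\lesssim\eta(\sqrt\eta+N^{-1/7})$ for $\eta\geq\eta_0$.
\end{lem}
\begin{proof}
Let $y$ be $\xi$ or a deterministic vector of bounded norm, and let $\mathcal Y=y^TGy$. Then $\|Gy\|\lesssim N^{1/3}\sqrt{\mathcal Y}$. Expand $\E\xi^TGy=\sum\Phi_{ij}\E h_{ij}(Gy)_i$, using
\[
\partial_{ij}(Gy)_i=G_{ii}(Gy)_j+G_{ij}(Gy)_i+\mathbf 1_{y=\xi}(G_{ii}\Phi_{ij}+G_{ij}\Phi_{ji}).
\]
For fixed $i$, the deterministic vector $(s_{ij}\Phi_{ij})_j$ has norm $O(1/N)$. By Cauchy--Schwarz for the form $G$, the first term gives $(\varphi^\nu)^TGy+O_\prec(N^{-1/3}\sqrt{\mathcal Y})$. The second gives $O_\prec(N^{-5/6}\|Gy\|)$, since $\sum_js_{ij}\Phi_{ij}G_{ij}\prec N^{-4/3}$. The last gives $\mathbf 1_{y=\xi}\sum\nu_is_{ij}\Phi_{ij}^2+O_\prec(N^{-1/3})$.

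Put $o_i=|(Gy)_i|+|U_i|$. Second derivatives are $\prec o_i+o_j$, so the remainder is $\prec N^{-1/2}\E\|o\|$. Therefore
\[
\E\xi^TGy=\E(\varphi^\nu)^TGy+\mathbf 1_{y=\xi}\sum\nu_is_{ij}\Phi_{ij}^2+O_\prec\big(N^{-1/6}\sqrt{1+\E\mathcal Y}\big).
\]
Applying this first to deterministic $y$ and then to $y=\xi$ gives the mean. The last claim follows from $\Pi_\eta\preceq12\eta(G_\eta-G_{2\eta})$ and Lemma~\ref{lem:local}(1).

For the upper bound, take $y=\xi+\zeta$ and increase $\eta$ by $\eta_1=N^{-1/20}$. This lowers $\mathcal Y$ by a nonnegative amount with mean $O(\sqrt{\eta_1})$. At the larger parameter $\|o\|\prec1/\eta_1$, and resampling $h_{ij}$ changes $\mathcal Y$ by $O_\prec(N^{-1/2}o_io_j+N^{-1}(o_i^2+o_j^2))$. The Efron--Stein inequality gives variance $\prec N^{-1}\eta_1^{-4}$. Markov's and Chebyshev's inequalities finish the proof.
\end{proof}

\section{The Tracy--Widom law for $Z$}\label{app:tw}
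Append $\sqrt N$ times the rows of the singular vector matrices of $X$ to the points $x_i,y_j$, and enlarge $d$ accordingly. After rescaling and applying a cutoff, we regard the points as lying on a torus. The scaling factors are bounded above and below, and $1/p_i=n^{-1}\sum_j(w^2V)_{ij}q_j$. This formula and its analogue for $q$ extend $p$ and $q$ smoothly. Hence $W_{ij}=W(x_i,y_j)$ for a function $W\asymp1$ with bounded derivatives, and
\begin{equation}\label{eq:ds}
\frac1n\sum_jW(x,y_j)=\frac1m\sum_iW(x_i,y)=1\qquad\text{for all }x,y.
\end{equation}

The next statement overlaps with the main theorem of~\cite{DY}, whose hypotheses differ from ours. The proof follows the comparison method of~\cite{EYY,SX}.

\begin{prop}\label{prop:tw}
$(\|Z\|^2-a_{m,n})/b_{m,n}\Longrightarrow F_1$.
\end{prop}
\begin{proof}
Let $\cH^{\mathrm w}$ be an independent Gaussian version of $\cH$ with $W\equiv1$ and variances $s^{\mathrm w}_{ij}$. Appendix~\ref{app:res} applies uniformly to $\cH_t=\sqrt t\,\cH+\sqrt{1-t}\,\cH^{\mathrm w}$. We use it with $\delta_0=\epsilon$ small, $\eta=\eta_0$ and $G=G_\eta$.

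Let $E=1+O(N^{-2/3})$ and $\eta_-=N^{-2/3-\epsilon}$. Let $\chi$ increase smoothly from $0$ to $1$ on $[E,E+\eta_-]$, and let $\psi$ decrease smoothly from $1$ to $0$ on $[0,1]$. Put $\mathcal N=\Tr\chi(\cH_t)$ and $\Theta=\psi(\mathcal N)$. Then $\Theta$ lies between the indicators of $\|\cH_t\|\le E$ and of $\|\cH_t\|\le E+\eta_-$. By Johnstone's theorem, it suffices to show that $\partial_t\E\Theta=o(1)$ uniformly in $t$.

The Helffer--Sj\"ostrand formula gives $\chi'(\cH_t)=\int G(z)\,\varpi(dz)$, where $G(z)=(z-\cH_t)^{-1}$. The measure $\varpi$ is supported within $O(\eta_-)$ of $E$, has $\int d\varpi=0$, and satisfies $\int(\eta/|\Im z|)^l\,d|\varpi|\lesssim N^{C\epsilon}$ for $l\le10$. We may therefore suppress powers of $\eta/|\Im z|$, and we also suppress factors $N^{C\epsilon}$. Terms that do not depend on $z$ integrate to zero.

We have $G(z)=G+G\mathcal BG$, where $\mathcal B$ is a function of $\cH_t$ with $\|\mathcal B\|\lesssim\eta^2/|\Im z|$. By~\eqref{eq:G2}, $G(z)-D(\nu)\prec N^{-1/3}$. Since $\partial_{ij}\mathcal N=2\int G_{ij}(z)\,d\varpi$, the first four derivatives of $\mathcal N$ are $\prec N^{-1/3}$. The cumulant expansion now gives
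\[
\partial_t\E\Theta=\frac12\sum_{i<j}(s_{ij}-s_{ij}^{\mathrm w})\E\partial_{ij}^2\Theta+\frac{\sqrt t}4\sum_{i<j}\E h_{ij}^3\;\E\partial_{ij}^3\Theta+O_\prec(N^{-1/3}).
\]
Up to $O_\prec(N^{-2/3})$, $\partial_{ij}^3\Theta$ is a constant multiple of $\psi'(\mathcal N)\nu_i\nu_j\int G_{ij}(z)\,d\varpi$. Summing over $j$ with the bound on $G(z)-D(\nu)$ shows that the second sum is $\prec N^{-1/6}$.

For the first sum, expand $W$ in a Fourier series and use~\eqref{eq:ds}. This writes $N(s_{ij}-s^{\mathrm w}_{ij})$ as an absolutely summable combination of products $f_if_j'$ of bounded balanced vectors. Each product contributes $N^{-1}$ times the three quantities
\[
\Tr\chi'(\cH_t)F\chi'(\cH_t)F',\qquad\int\Tr FG(z)\,\Tr F'G(z)\,d\varpi,\qquad\int\Tr G(z)FG(z)F'\,d\varpi,
\]
with bounded coefficients. The first is $\prec\eta_-^{-2}\eta\operatorname{rank}\Pi_\eta\prec N^{2/3}$. By~\eqref{eq:dyadic} and~\eqref{eq:59}, $\Tr FG(z)=\Tr FG+O_\prec(N^{1/3})$ with $\Tr FG\prec N^{5/9}$, so the second is $\prec N^{8/9}$. The third is $\prec N\sqrt\eta$ by~\eqref{eq:dyadic}. Thus $\partial_t\E\Theta=O(N^{-1/9+C\epsilon})$.
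\end{proof}

\section{The linearized problem}\label{app:lin}
\subsection{Setting}
Let $\widetilde X=D(p)^{-1/2}XD(q)^{-1/2}$. Let $A$ and $B$ be orthonormal bases of its column and row spaces, and let $U$ be $A$ stacked on $B$. The tangent space at $\widetilde X$ is $\cT=\{aB^T+Ab^T\}$. Let $P$ be the orthogonal projection onto $\cT$ for $\langle M,M'\rangle_W=\sum W_{ij}M_{ij}M'_{ij}$.

Let $\mathbb S$ consist of all $z=(u,v)$ with $\|u\|=\|v\|=1$. Let $\mathbb S_\perp$ be the subset where $A^Tu=0$ and $B^Tv=0$. Define
\[
R=(I-P)(uv^T),\quad \rho=\|R\|_W,\quad \cV(z)=\frac{\langle H,R\rangle}{\rho},\quad \fd(z)=z^T(I-\cH)z,\quad \tau(z)^2=z^TLz .
\]
On $\mathbb S$ we have $\tau^2=\fd+2\eta_0\ge\eta_0$ w.o.p., and on $\mathbb S_\perp$ we have $\rho\asymp1$. The value $\cV$ does not change if we project $u$ off $A$ and $v$ off $B$ and renormalize.

\begin{prop}\label{prop:lin}
Fix $\delta_0\le1/600$ and $\pi_0>0$. There are $c,C>0$ such that, with probability at least $1-\pi_0$ for large $n$,
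\begin{enumerate}
\item $\cV(z)\le1-c\tau(z)^2+C\eta_0$ for all $z\in\mathbb S_\perp$;
\item $\max_{\mathbb S_\perp}\cV=\|H\|+o(N^{-2/3})$.
\end{enumerate}
\end{prop}

We identify a pair of functions on the torus with the vector of their values at the $x_i$ and at the $y_j$. We write $\|f\|_l$ for the $C^l$ norm and, in this appendix, set $k=d+1$. We call $f$ \emph{smooth of size} $t$ if $\|f\|_l\lesssim t$ for each $l$. For instance, $\sqrt NU$ is smooth of size $1$.

Let $\mathring f$ be $f$ minus its mean on each side. For $z\in\R^N$, consider the linear functionals
\[
\lambda_1(z)f=\frac1{\sqrt N}\sum_if_iz_i,\qquad\lambda_2(z)f=\sum_iz_i\,f_i\cdot(\cH U)_i,\qquad\lambda_3(z)f=\sum_i\mathring f_iz_i^2,
\]
with norms dual to $\|\cdot\|_k$. Such a norm is bounded by a weighted sum of the absolute values on Fourier modes, with summable weights $(1+|\text{frequency}|)^{-k}$. So first-moment bounds for individual modes give bounds on the norm.

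By Lemmas~\ref{lem:apriori} and~\ref{lem:field} and Cauchy--Schwarz, there is $K_0$ such that, with probability $1-\pi_0/2$, for all $z$ and $f$,
\begin{equation}\label{eq:event}
\|\lambda_1(z)\|+\|\lambda_2(z)\|\le K_0\tau(z),\quad\|\lambda_3(z)\|\le K_0\|z\|\tau(z),\quad\Big|\sum_if_i\cdot(\cH U)_i\Big|\le K_0\|f\|_k .
\end{equation}
For $\lambda_3$, frequencies above $N$ are bounded trivially. The last inequality is a variance computation. We work on this event, and constants may depend on $K_0$.

Let $z\in\mathbb S$, and write $P(uv^T)=aB^T+Ab^T$ with $A^Ta=0$. We give formulas for rows, and those for columns are symmetric. Put
\[
\Sigma_i=\sum_jW_{ij}B_jB_j^T\asymp I,\qquad\gamma_i=\Sigma_i^{-1}\sum_jW_{ij}B_jv_j .
\]
Then $\gamma$ is a linear function of $\lambda_1(z)$, and it is smooth of size $\tau$. Testing $uv^T$ against $\cT$ shows that
\begin{equation}\label{eq:ab}
\|a\|+\|b\|\lesssim\|P(uv^T)\|_W\lesssim\max_i|\gamma_i|\lesssim\tau .
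\end{equation}
The normal equations read $a_i=u_i\gamma_i-\chi_i$, where $\chi_i=\Sigma_i^{-1}\sum_jW_{ij}B_j(A_i\cdot b_j)$. The vector $\sqrt N\chi$ is smooth of size $\tau$. With $\xi$ from~\eqref{eq:field}, the last bound in~\eqref{eq:event} gives
\begin{equation}\label{eq:num}
2\langle H,R\rangle=z^T\cH z+2z^T\xi+O(N^{-1/2}\tau),\qquad z^T\xi=-\lambda_2(z)\gamma .
\end{equation}

\subsection{A uniform certificate}
For a triple of functions $\omega=(\mu,\gamma,\psi)$, put $\bar z=\psi/\sqrt N$, define $\Phi$ and $\xi$ by~\eqref{eq:field}, and set
\[
\cC(\omega,z)=\sum_i\frac{(z_i-\bar z_i)^2}{\mu_i}+\sum_{i,j}\mu_is_{ij}(z_j+\Phi_{ij})^2-z^T\cH z-2z^T\xi .
\]
Let $\omega_0=(\mu_0,0,0)$. The next lemma is the rigorous form of~\eqref{eq:lehner}.

\begin{lem}\label{lem:cert}
Fix $K,\epsilon>0$. On the event~\eqref{eq:event}, outside a set of probability $o(1)$, we have $\cC(\omega,z)\ge-\epsilon\tau(z)^2$ for all $z\in\mathbb S$ and all $\omega$ with $\mu\ge1/K$ and $\|\omega-\omega_0\|_{k+1}\le K\tau(z)$.
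\end{lem}
\begin{proof}
Fix a dyadic $t\gtrsim\sqrt{\eta_0}$ and a deterministic $\omega$ with $\mu\ge1/K$ and $\|\omega-\omega_0\|_{k+1}\le2Kt$. Let $\eta=\epsilon t^2/8$, $\zeta=\bar z/\mu-\varphi^\mu$ and $c_0=\sum\bar z_j^2/\mu_j+\sum\mu_is_{ij}\Phi_{ij}^2$. Completing the square gives, for all $z$,
\[
\cC+\eta\|z\|^2=z^TL_\mu(\eta)z-2z^T(\xi+\zeta)+c_0\ge c_0-(\xi+\zeta)^TG(\xi+\zeta).
\]
By Lemma~\ref{lem:field} applied to $(\gamma,\zeta)/t$, the right side is at least $c_0-\mathcal F-o(t^2)$ with probability $1-O(N^{-c})$.

We claim that $\mathcal F\le c_0$. Let $\Delta=\mu-\nu\ge0$, so that $1/\mu+S\Delta\le1/\nu$. By Cauchy--Schwarz,
\[
(\zeta_j+\varphi_j^\nu)^2=\Big(\frac{\bar z_j}{\mu_j}-\sum_i\Delta_is_{ij}\Phi_{ij}\Big)^2\le\frac1{\nu_j}\Big(\frac{\bar z_j^2}{\mu_j}+\sum_i\Delta_is_{ij}\Phi_{ij}^2\Big).
\]
Multiplying by $\nu_j$ and summing proves the claim. Hence $\cC(\omega,z)\ge-\epsilon t^2/2$ on $\mathbb S$.

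Now suppose that $t\le\tau(z)\le2t$. On this convex set of $\omega$, the derivative of $\cC$ in any direction $f$ with $\|f\|_k\le1$ is $O(t)$. For $\gamma$ and $\psi$ this follows from the bounds on $\lambda_1$ and $\lambda_2$. For $\mu$, the derivative equals $\sum_i(Sf-f/\mu_0^2)_iz_i^2+O(t)$. The means of $Sf-f/\mu_0^2$ on the two sides add up to zero, so the bound on $\lambda_3$ applies.

By the Arzel\`a--Ascoli theorem, the set has a $c\epsilon t$-net in $\|\cdot\|_k$ of bounded cardinality. A union bound over these nets and the $O(\log N)$ values of $t$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}(1)}
Let $z\in\mathbb S_\perp$. The vector $v^{(i)}=v-B\gamma_i$ is the part of $v$ orthogonal to $B$ for the weights $W_{i\cdot}$. We choose $\omega^*$ with this $\gamma$, and with
\[
\varrho_i=\sum_jW_{ij}(v_j^{(i)})^2\asymp1,\qquad\mu_i=\frac\rho{\theta_1\varrho_i},\qquad\bar u_i=\frac1{\varrho_i}\sum_jW_{ij}(A_i\cdot b_j)v_j^{(i)} .
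\]
Columns are treated symmetrically, and $\bar z=(\bar u,\bar v)$. By~\eqref{eq:ds}, \eqref{eq:event} and~\eqref{eq:ab}, $\omega^*-\omega_0$ is smooth of size $\tau$. Fix $K$ so large that $\omega^*$ satisfies the constraints of Lemma~\ref{lem:cert} with a factor two to spare. No constant below depends on $\epsilon$.

Row $i$ of $R$ is orthogonal to $B$ for the weights $W_{i\cdot}$. It therefore equals $(u_i-\bar u_i)v^{(i)}$ minus the component of $bA_i$ orthogonal to both $B$ and $v$. Let $b_\perp$ be the Euclidean projection of $b$ off $B$ and $v$. Then
\[
\rho^2=\sum_i(u_i-\bar u_i)^2\varrho_i+\mathrm{res}_1,\qquad\mathrm{res}_1\gtrsim\|b_\perp\|_F^2 .
\]
So the rows contribute $\theta_1(2\rho-\mathrm{res}_1/\rho)$ to the first two sums of $\cC(\omega^*,z)$. Adding the columns and using~\eqref{eq:num},
\begin{equation}\label{eq:slack}
-\epsilon\tau^2\le\cC(\omega^*,z)=2\rho(1-\cV)-\frac{\theta_1\mathrm{res}_1+\theta_2\mathrm{res}_2}{\rho}+O(N^{-1/2}\tau).
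\end{equation}
In particular $\cV\le1+C\epsilon\tau^2$. Put $\Upsilon^2=(1-\cV)_++\epsilon\tau^2$. It suffices to show that
\begin{equation}\label{eq:goal}
\tau^2\lesssim\Upsilon^2+\eta_0 .
\end{equation}
Indeed, for small $\epsilon$ this gives $\tau^2\lesssim(1-\cV)_++\eta_0$, and the assertion follows in both cases $\cV\le1$ and $\cV>1$.

We may assume that $\Upsilon\le\tau$. By~\eqref{eq:slack}, $\|b_\perp\|_F\lesssim\Upsilon$ and $\cC(\omega^*,z)\lesssim\Upsilon^2$. Move $\psi$ or $\mu$ by $\pm c\Upsilon$ in a smooth direction. The second derivative of $\cC$ is bounded and Lemma~\ref{lem:cert} still applies, so the first derivative is $O(\Upsilon)$. Thus, for every smooth $f$ of size one,
\begin{equation}\label{eq:stat}
\frac1{\sqrt N}\sum_{i\le m}f_i(u_i-\bar u_i)=O(\Upsilon),\qquad\sum_{i\le m}f_i\Big((u_i-\bar u_i)^2-\frac{\rho^2}{m\varrho_i}\Big)=O(\Upsilon),
\end{equation}
and likewise for $v$.

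Decomposing $b$ along $v$, $B$ and $b_\perp$ shows that $\|\bar u-Ab^Tv\|\lesssim\Upsilon$. Apply the first relation in~\eqref{eq:stat} to the columns of $\sqrt NA$. Since $A^Tu=0$, we get $\|\bar u\|\lesssim\Upsilon$. So that relation holds for $u$ itself, and similarly for $v$. It follows that $\gamma$ is smooth of size $\Upsilon$, that $\|P(uv^T)\|_W\lesssim\Upsilon$, and that $|z^T\xi|\lesssim\Upsilon\tau$.

Let $g=Wv^2$ and $g'=W^Tu^2$. Both are $\asymp1$ and have mean one, and $\varrho=g+O(\Upsilon^2)$ on the rows. The second relation in~\eqref{eq:stat}, with $f=W(\cdot,y_j)$, and its analogue for $v$ give
\[
g'=\frac{\rho^2}mW^T(1/g)+O(\Upsilon),\qquad g=\frac{\rho^2}nW(1/g')+O(\Upsilon).
\]
These are approximate Sinkhorn equations. The matrices $W$ and $W^T$ have comparable entries and map constants to constants. By Birkhoff's theorem~\cite{Bir}, they contract the oscillation of the logarithm by a fixed factor less than one. Hence $g,g'=1+O(\Upsilon)$, and $\rho^2=1+O(\Upsilon)$.

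Returning to~\eqref{eq:stat}, both $u^2-1/m$ and $v^2-1/n$ are $O(\Upsilon)$ when tested against smooth functions. Therefore
\begin{equation}\label{eq:rho}
\rho^2=1+(u^2-1/m)^TW(v^2-1/n)-\|P(uv^T)\|_W^2
\end{equation}
equals $1+O(\Upsilon^2)$. Now~\eqref{eq:num} gives $\fd/2=1-u^THv\lesssim\Upsilon^2+\Upsilon\tau$, which proves~\eqref{eq:goal}.\qed

\subsection{Proof of Proposition~\ref{prop:lin}(2)}
Let $z\in\mathbb S$ have small $\tau$. The normal equations and~\eqref{eq:event} give
\[
\|P(uv^T)\|_W^2=\frac1m\sum_{\text{rows}}\gamma_i^T\Sigma_i\gamma_i+\frac1n\sum_{\text{columns}}\gamma_j^T\Sigma_j\gamma_j+O(\tau^3).
\]
Together with~\eqref{eq:num} and~\eqref{eq:rho}, this yields
\begin{equation}\label{eq:exp}
\cV(z)=1-\tfrac12\fd(z)+\mathcal Q(\lambda(z))+O(\tau^3+N^{-1/2}\tau),
\end{equation}
where $\mathcal Q$ is a fixed bounded quadratic form in $\lambda=(\lambda_1,\lambda_2,\lambda_3)$.

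Let $\delta=1/30$ and $\eta=N^{-2/3+\delta}$. Call $z'=(u',v')$ a \emph{top vector} if $u'$ and $v'$ lie in the singular subspaces of $H$ for singular values at least $1-\eta$. Apply Lemmas~\ref{lem:eth} and~\ref{lem:field} to Fourier modes supported on one side. With probability $1-o(1)$, they give
\begin{equation}\label{eq:top}
\|\lambda(z')\|\le N^{-1/3-\delta/5}\qquad\text{for all top vectors with }\|z'\|^2\le2 .
\end{equation}
Also $|\|H\|-1|\le\eta_0$ with probability $1-o(1)$, by Proposition~\ref{prop:tw}. For the leading singular pair, \eqref{eq:exp} and~\eqref{eq:top} give $\cV=\|H\|+o(N^{-2/3})$. This is the lower bound.

For the upper bound, let $z\in\mathbb S_\perp$ have $\cV(z)\ge\|H\|$. By part (1), $\tau(z)^2\lesssim\eta_0$. Split $z=z'+z''$, where $z'$ is the orthogonal projection onto the top vectors. Then
\[
\fd(z)=\fd(z')+\fd(z''),\qquad\fd(z')\ge(1-\|H\|)\|z'\|^2,\qquad\fd(z'')\ge\eta\|z''\|^2 .
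\]
Hence $|\fd(z')|+\fd(z'')\lesssim\eta_0$ and $\|z''\|^2\lesssim\eta_0/\eta$. By~\eqref{eq:event}, $\|\lambda_3(z'')\|\lesssim\eta_0/\sqrt\eta$.

Amplify $z''$ by the factor $\ell=N^{\delta_0}$, and let $\hat z\in\mathbb S$ be $z'+\ell z''$ with both halves normalized. Before normalization, these halves have norms between $1$ and $1+O(\ell^2\eta_0/\eta)$. Therefore $\fd(\hat z)\le\ell^2\fd(z'')+C\eta_0$. The functionals $\lambda_1,\lambda_2$ are linear in $z$, and
\[
\lambda_3(z'+\ell z'')=\ell\lambda_3(z)-(\ell-1)\lambda_3(z')+(\ell^2-\ell)\lambda_3(z'').
\]
Since $\delta_0\le\delta/20$, the bounds above and~\eqref{eq:top} give $\|\lambda(\hat z)/\ell-\lambda(z)\|\lesssim N^{-1/3-\delta/5}$.

By part (1) and the invariance of $\cV$, we have $\cV(\hat z)\le1+C\eta_0$. So~\eqref{eq:exp} gives $\mathcal Q(\lambda(\hat z))\le\ell^2\fd(z'')/2+C\eta_0$. Dividing by $\ell^2$,
\[
\mathcal Q(\lambda(z))\le\tfrac12\fd(z'')+O\big(\eta_0/\ell^2+\sqrt{\eta_0}\,N^{-1/3-\delta/5}\big)=\tfrac12\fd(z'')+o(N^{-2/3}).
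\]
Substituting into~\eqref{eq:exp} at $z$, we conclude that
\[
\cV(z)\le1-\tfrac12(1-\|H\|)\|z'\|^2+o(N^{-2/3})=\|H\|+o(N^{-2/3}).\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $c<1/6$ be as in Condition~\ref{cond}. Put $\varkappa=N^{1/6-c}$ and $\varepsilon=N^{-1/3-c}$, and take $\delta_0<c$. We work on the events of Appendix~\ref{app:lin}.

Let $W'=D(p)wD(q)$. Substitute $D(p)^{1/2}(\widetilde X+\Delta)D(q)^{1/2}$ for the fitted matrix in~\eqref{eq:T}. This gives
\[
T_r=\max_{\operatorname{rank}(\widetilde X+\Delta)\le r+1}\phi(\Delta)-\max_{\operatorname{rank}(\widetilde X+\Delta)\le r}\phi(\Delta),\qquad\phi(\Delta)=2\langle Z,\Delta\rangle-\|\Delta\|_{W'}^2 .
\]
Both maximizers have bounded rank and $\phi\ge0$, so they satisfy $\|\Delta\|_F\lesssim\|Z\|\lesssim\sqrt N$.

\paragraph{The error in the weights.}
Define $P',R',\cV'$ as in Appendix~\ref{app:lin}, with the inner product of $W'$. The difference $W'-W$ is smooth of size $\varepsilon$. By Birkhoff's contraction, $W=(1/V)^\star+O(\varepsilon)$. So Condition~\ref{cond}(3) shows that $W'-W$ has average $o(N^{-2/3})$.

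Let $z\in\mathbb S_\perp$. For $M\in\cT$, \eqref{eq:event} and~\eqref{eq:ab} give
\[
\langle(P'-P)(uv^T),M\rangle_{W'}=\langle R,M\rangle_{W'-W}=O(\varepsilon\tau\|M\|_F).
\]
Hence $R-R'$ has norm $O(\varepsilon\tau)$, and its rank is at most $2r$. The bound on $\lambda_3$ gives $(u^2)^T(W'-W)v^2=O(\varepsilon\tau)+o(N^{-2/3})$. Therefore, uniformly on $\mathbb S_\perp$,
\begin{equation}\label{eq:Vp}
\cV'=\cV+O(\varepsilon\tau)+o(N^{-2/3}).
\end{equation}

\paragraph{The curvature of the rank constraint.}
Write $\widetilde X=A\Theta B^T$, so that $\|\Theta^{-1}\|\lesssim\varkappa/N$. For $M\in\cT$ with $\|M\|_F\lesssim\sqrt N$, define
\[
\fc(M)=(I-AA^T)MB\,(\Theta+A^TMB)^{-1}A^TM(I-BB^T).
\]
This matrix has rank at most $r$ and norm $O(\varkappa)$, and the map $\fc$ is $O(\varkappa/\sqrt N)$-Lipschitz. By the Schur complement formula, the feasible $\Delta$ of norm $O(\sqrt N)$ for rank $r+1$ are the matrices
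\[
\Delta=M+\fc(M)+t\,uv^T,\qquad M\in\cT,\quad z\in\mathbb S_\perp,\quad0\le t\lesssim\sqrt N .
\]
Rank $r$ corresponds to $t=0$.

Let $M_0$ maximize $\phi$ on $\cT$, and write $M=M_0-tP'(uv^T)+\Xi$. By orthogonality,
\[
\phi(M+tuv^T)=\phi(M_0)-\|\Xi\|_{W'}^2+\phi(tR').
\]
Adding $\fc(M)$ changes $\phi$ by $2\langle Z,\fc(M)\rangle-2\langle M+tuv^T,\fc(M)\rangle_{W'}+O(\varkappa^2)$. Replacing $M$ by $M_0$ in this expression costs $O(\varkappa\|M-M_0\|_F)$, which is $O(\varkappa\|\Xi\|_F+\varkappa t\tau)$.

We claim that $\langle uv^T,\fc(M_0)\rangle_{W'}=O(\varkappa\tau)$. Write $M_0=aB^T+Ab^T$ with $A^Ta=0$. The normal equations give $a_i=(\Sigma'_i)^{-1}(ZB)_i-\chi_i$, where $\Sigma'_i$ is $\Sigma_i$ for the weights $W'$, and $\chi$ is smooth of size one. By~\eqref{eq:event}, $\sum_iW'_{ij}u_ia_i=O(\sqrt N\tau)$ uniformly in $j$. Since $\fc(M_0)=a\tilde b^T$ with $\|\tilde b\|\lesssim\varkappa/\sqrt N$, the claim follows.

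Consequently, for a number $\phi_0$ that does not depend on $\Xi$, $t$ or $z$,
\[
\phi(\Delta)=\phi_0-\|\Xi\|_{W'}^2+\phi(tR')+O(\varkappa\|\Xi\|_F+\varkappa t\tau+\varkappa^2).
\]
We have $\varkappa^2=o(N^{1/3})$, $\varkappa t\lesssim N\varepsilon$ and $\max_{t\ge0}\phi(tR')=a_{m,n}(\cV')_+^2$. Maximizing over $\Xi$ and $t$ gives
\[
T_r/a_{m,n}=\sup_{z\in\mathbb S_\perp}\big[\cV'(z)_+^2+O(\varepsilon\tau(z))\big]+o(N^{-2/3}).
\]
Since $\varepsilon\ll\sqrt{\eta_0}$, Proposition~\ref{prop:lin}(1) and~\eqref{eq:Vp} confine the supremum to $\tau\lesssim\sqrt{\eta_0}$. There $\varepsilon\tau=o(N^{-2/3})$. Proposition~\ref{prop:lin}(2) now gives $T_r=\|Z\|^2+o(N^{1/3})$ with probability at least $1-\pi_0$. As $\pi_0$ is arbitrary, Proposition~\ref{prop:tw} completes the proof.\qed

\section{Proofs of Proposition~\ref{prop:power} and Theorem~\ref{thm:count}}\label{app:count}
\subsection{Proof of Proposition~\ref{prop:power}}
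Let $\hat L$ attain $Q_k$, and let $M$ have entries $w_{ij}(Y-\hat L)_{ij}$. Adding to $\hat L$ the best multiple of the leading singular pair of $M$ shows that $T_k\ge\|M\|^2/\max w_{ij}$. The matrix $\Delta=X-\hat L$ has bounded rank, and $\|\Delta\|_F\ge\sigma_{k+1}(X)$. Moreover,
\[
C\|M\|\|\Delta\|_F\ge\langle M,\Delta\rangle\ge c\|\Delta\|_F^2-C\|w\mathcal E\|\|\Delta\|_F .
\]
The claim follows, since $\|w\mathcal E\|\lesssim\sqrt N$ w.o.p.\qed

\subsection{Proof of Theorem~\ref{thm:count}}
Since $X$ has bounded entries and $\sigma_r(X)\ge cN$, we can write $X_{ij}=\mathsf a_i\cdot\mathsf b_j$ with bounded vectors in $\R^r$ whose two Gram matrices are $\asymp NI$. The block $X_{IJ}$ has the same properties, so it satisfies Condition~\ref{cond}(2). The weights lie in $[c,C]$, and they are independent of $Y_{IJ}$ given the split. For $k<r$, Proposition~\ref{prop:power} gives $T_k\gtrsim N^2$.

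Let $k=r$. Let $\mathsf A_0$ and $\mathsf B_0$ have the rows $\mathsf a_i$, $i\in I_0$, and $\mathsf b_j$, $j\in J_0$. By Hoeffding's inequality, their singular values are $\asymp\sqrt h$ w.o.p. Write
\[
K=[Y_{I_0J_0}]_r^+=\hat B\hat\Sigma^{-1}\hat A^T,\qquad\Omega=\mathsf B_0^TK\mathsf A_0 .
\]
The noise $\mathcal E_0$ in this block has norm $O(\sqrt h)$. By Weyl's and Wedin's inequalities, $\hat\Sigma\asymp hI$, and $\hat A,\hat B$ are within $O(h^{-1/2})$ of orthonormal bases for $\mathsf A_0,\mathsf B_0$. Hence $\hat A^T\mathcal E_0\hat B\prec1$, and $\Omega$ has a bounded inverse. The identity $KY_{I_0J_0}K=K$ gives
\[
\Omega-\Omega^2=\mathsf B_0^TK\mathcal E_0K\mathsf A_0\prec1/h,\qquad\text{so}\qquad\Omega-I\prec1/h .
\]
Next,
\[
\hat X_{ij}=(\Omega_1\mathsf a_i+\alpha_i)\cdot(\Omega_2\mathsf b_j+\beta_j),\qquad\alpha_i=\hat\Sigma^{-1/2}\hat B^T\mathcal E_{iJ_0}^T,\quad\beta_j=\hat\Sigma^{-1/2}\hat A^T\mathcal E_{I_0j},
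\]
where $\Omega_1,\Omega_2$ are bounded and $\Omega_1^T\Omega_2=\Omega$. Given the split and $Y_{I_0J_0}$, the vectors $\alpha_i,\beta_j$ are independent, centered and $\prec h^{-1/2}$.

Take $\varepsilon_n=N^{-2/5}$, and let $x_i$ and $y_j$ be fixed multiples of $(\mathsf a_i,\alpha_i/\varepsilon_n)$ and $(\mathsf b_j,\beta_j/\varepsilon_n)$. Then $\hat X_{ij}-X_{ij}$ is $\varepsilon_n$ times a polynomial in $(x_i,y_j)$ with bounded coefficients. So $w_{ij}V_{ij}=V(X_{ij})/V(\hat X_{ij})$ has the form required by Condition~\ref{cond}(3).

The weighted average in that condition is, up to $O(\varepsilon_n^2)$, an average of $\hat X_{ij}-X_{ij}$ with bounded coefficients that depend only on the split. By the independence above, it is $O_P(h^{-1}+(hN)^{-1/2}+\varepsilon_n^2)=o_P(N^{-3/4})$. Thus Condition~\ref{cond} holds for $Y_{IJ}$, with fixed constants, on an event of probability $1-o(1)$ determined by the split and the held-out entries. Conditioning on these and applying Theorem~\ref{thm:main} completes the proof.\qed
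\end{appendices}

\end{document}
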